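\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lf}{\operatorname{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[K-stability of Fano varieties of large index]{K-stability of Fano varieties of large index and rank at least $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Calabi problem for all smooth Fano $n$-folds of index at least $n/2$ and Picard rank at least $2$ that are not products.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. A smooth Fano variety admits a K\"ahler--Einstein metric if and only if it is K-polystable \cite{CDS15,Ti15}. The Calabi problem asks which Fano varieties have this property; for threefolds, see \cite{ACC23}. One class of Fano $n$-folds is classified for every $n$, namely those of index at least $n/2$ and Picard rank at least $2$, see \cite{Wi94}. Most entries of that list are products, are homogeneous, or have a non-reductive automorphism group, and one further series is covered by a theorem of Delcroix \cite{De22}. Four infinite series remain. We treat every smooth member of each of them.

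\begin{theorem}
\label{main-theorem}
Let $X$ be a smooth Fano variety of dimension $n\geq 3$, index at least $n/2$ and Picard rank at least $2$. Assume that $X$ is not a product. Then $X$ is K-polystable if and only if it is one of the following varieties, where $r\geq 2$:
\begin{enumerate}
\item a divisor of type $(1,2)$ in $\PP^r\times\PP^{r+1}$;
\item a double cover of $\PP^r\times\PP^r$ branched in a divisor of type $(2,2)$;
\item an intersection of two divisors of type $(1,1)$ in $\PP^{r+1}\times\PP^{r+1}$;
\item a divisor of type $(1,1)$ in $\PP^r\times Q^{r+1}$, where $Q^{r+1}$ is a smooth quadric;
\item the blow up of $Q^4$ in a smooth conic cut out by a plane;
\item $\PP(T_{\PP^r})$, or the projectivization of a null-correlation bundle on $\PP^3$.
\end{enumerate}
In the cases \textup{(1)} and \textup{(2)} the variety $X$ is K-stable.
\end{theorem}

A product is K-polystable exactly when its factors are \cite{Zh20}, so the products in the list only lead back to the problem in Picard rank $1$. The main case of the theorem is (1), and there we prove more.

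\begin{theorem}
\label{theorem-12}
If $a<b\leq 2a$, then every smooth divisor of type $(1,2)$ in $\PP^a\times\PP^b$ is K-stable.
\end{theorem}

The earlier results on such divisors that we know of concern dimension at most $3$, see \cite{ACC23}, and special members with a torus action \cite{Su13,Ca19}. The statement fails for $a=b$: some smooth divisors of type $(1,2)$ in $\PP^2\times\PP^2$ are not K-polystable \cite{ACC23}.

In the cases (1) and (2) we refine the anticanonical ring along a fiber of a quadric fibration, in the spirit of Abban and Zhuang \cite{AZ22}. We do this at the generic point of $X$ rather than at the center of a valuation, by means of generalized Wronskians, a tool familiar from Roth's theorem. Singular fibers then enter only through two log canonical pairs, so no case analysis of fibers is needed. In the case (3) we pass to a torus quotient, as in \cite{Su13,Ca19}. In the case (4) we use highest weight vectors, as is done for spherical varieties in \cite{De22}.

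\section{Preliminary results}

We begin with the classification. It is surveyed in \cite{Wi94}.

\begin{proposition}[{\cite{Wi90,Wi91,PSW92,Wi93,BW96,Oc05}}]
\label{prop-list}
Let $X$ satisfy the assumptions of Theorem \ref{main-theorem}. Then $X$ is one of the varieties \textup{(1)--(6)}, or one of the following:
\begin{enumerate}[label=(\alph*)]
\item the blow up of $Q^{2r}$ in a smooth linear section $Q^{r-1}$, where $r\geq 3$;
\item the blow up of $Q^{2r}$ in a linear subspace $\PP^{r-1}$, where $r\geq 2$;
\item a bundle $\PP_Y(\mathcal F\oplus\OO^{k})$ with $k\geq 1$, where either $Y$ is a projective space and $\mathcal F$ is one of $\OO(1)$, $\OO(2)$, $\OO(1)^{\oplus 2}$, or $Y$ is a quadric and $\mathcal F=\OO(1)$, or $Y=Q^4$ and $\mathcal F$ is a spinor bundle with $c_1=1$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop-aut}
In the cases \textup{(b)} and \textup{(c)}, the group $\mathrm{Aut}^0(X)$ is not reductive.
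\end{proposition}
\begin{proof}
We use Blanchard's lemma. In the case (b), the group is the stabilizer of $\PP^{r-1}$ in $\mathrm{Aut}^0(Q^{2r})$, which is a proper parabolic subgroup. In the case (c), the group acts on $Y$, so $\mathrm{Aut}(\mathcal F\oplus\OO^k)/\CC^*$ is a normal subgroup. Since $H^0(\mathcal F^\vee)=0$, this subgroup has the non-trivial unipotent radical $\mathrm{Hom}(\OO^k,\mathcal F)$.
\end{proof}

We use the standard facts on log canonical (lc) and klt pairs from \cite{Ko97}. The next statement extends the fact that a quadric bundle over a surface has a nodal discriminant \cite{Be77}.

\begin{proposition}
\label{prop-disc}
Let $B$ be a smooth variety, and let $q_y$, $y\in B$, be a family of quadratic forms such that the hypersurface $\{q_y(x)=0\}\subset B\times\PP^b$ is smooth. Put $\Delta=\{\det q_y=0\}$. Then the pair $(B,\Delta)$ is lc.
\end{proposition}
\begin{proof}
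Fix $o\in \Delta$, and let $N=\ker q_o$. We argue by induction on $k=\dim N$. By smoothness, the derivatives of $q_y$ at $o$ have no common zero on $\PP(N)$. So we can choose $k$ tangent directions whose derivatives restrict to forms $g_1,\ldots,g_k$ on $N$ with no common zero on $\PP(N)$. These forms are linearly independent. Let $C\subset B$ be a smooth $k$-dimensional germ tangent to these directions, with corresponding coordinates $t_1,\ldots,t_k$. Up to a constant, the equation of $\Delta|_C$ is
\[
\delta(t)+(\text{terms of degree}>k),\qquad \delta(t)=\det(t_1g_1+\dots+t_kg_k).
\]
By Bertini's theorem, $\delta\neq 0$.

We claim that $(\CC^k,\{\delta=0\})$ is lc. This is clear for $k=1$. For $k\geq 2$, the hypersurface $\{\sum t_ig_i=0\}\subset\PP^{k-1}\times\PP(N)$ is smooth, and all its fibers over $\PP^{k-1}$ have corank less than $k$. By induction, $(\PP^{k-1},\{\delta=0\})$ is lc. Since $\deg\delta=k$, the claim follows by blowing up the origin. Now $(C,\Delta|_C)$ is lc at $o$ by semicontinuity, and $(B,\Delta)$ is lc at $o$ by inversion of adjunction.
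\end{proof}

Consider a divisor $\{\sum_{i=0}^a y_iq_i(x)=0\}$ of type $(1,2)$ in $\PP^a\times\PP^b$, where $a<b$. It is smooth if and only if the scheme $Z=\{q_0=\dots=q_a=0\}$ is smooth of codimension $a+1$ in $\PP^b$.

\begin{proposition}
\label{prop-gauss}
Assume that this divisor is smooth and $a<b\leq 2a$. Then for any basis $q_0,\ldots,q_a$ of the linear system, the quadrics $Q_i=\{q_i=0\}$ form an lc pair
\[
\Big(\PP^b,\ Q_0+\frac{b-1}{2a}(Q_1+\dots+Q_a)\Big).
\]
\end{proposition}
\begin{proof}
The vector of coefficients lies in the closure of the non-empty convex set given by $\frac12<c_i<1$ and $\sum c_i<\frac{b+1}{2}$. So it is enough to show that $(\PP^b,\sum c_iQ_i)$ is klt for such $c_i$. This will follow from the finiteness of
\[
I=\int_{\CC^{b+1}}e^{-|x|^2}\prod_i|q_i(x)|^{-2c_i}\,dx.
\]
We have
\[
|w|^{-2c}=\frac{1}{\Gamma(c)}\int_0^\infty s^{c-1}e^{-s|w|^2}ds,\qquad
e^{-s|w|^2}=\frac1{\pi s}\int_\CC e^{-|y|^2/s+2\sqrt{-1}\operatorname{Re}(yw)}dy.
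\]
A unitary change of coordinates brings $q_y=\sum y_iq_i$ to the form $\sum\sigma_jx_j^2$ with $\sigma_j\geq 0$. Hence
\[
G(y)=\int_{\CC^{b+1}}e^{-|x|^2+2\sqrt{-1}\operatorname{Re}q_y(x)}dx=\pi^{b+1}\prod_j(1+4\sigma_j^2)^{-1/2}.
\]
In particular, $0<G(y)\leq\pi^{b+1}\min\{1,|\det q_y|^{-1}\}$. Substitute the two formulas for each $w=q_i(x)$, and integrate first in $x$ and then in the variables $s_i$. Since $G$ is positive, this gives
\[
I=\mathrm{const}\cdot\int_{\CC^{a+1}}G(y)\prod_i|y_i|^{2c_i-2}\,dy.
\]
The integral over $|y|\leq 1$ is finite. For $|y|\geq 1$, replace $G$ with $|\det q_y|^{-1}$ and pass to polar coordinates. The radial integral converges because $2\sum c_i<b+1$. The spherical one converges if the pair
\[
\Big(\PP^a,\ \tfrac12\Delta+\sum(1-c_i)\{y_i=0\}\Big)
\]
is klt. Its boundary is the average of $\Delta$, which is lc by Proposition \ref{prop-disc}, and of $\sum 2(1-c_i)\{y_i=0\}$, which is klt. So the pair is klt.
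\end{proof}

\section{K-stability and Wronskians}

\subsection{The valuative criterion}
Let $X$ be a smooth Fano variety of dimension $n$, and let $v=\ord_E$ for a prime divisor $E$ over $X$. We write $A(v)$ for its log discrepancy. For an ample divisor $L$, put
\begin{equation}
\label{eq-S}
S_L(v)=\frac1{L^n}\int_0^\infty\vol(L-xE)\,dx=\lim_{m\to\infty}\ \max\frac{v(s_1)+\dots+v(s_M)}{mM}.
\end{equation}
Here the maximum is taken over all bases $s_1,\ldots,s_M$ of $H^0(X,mL)$, see \cite{FO18,BJ20}. Put $S(v)=S_{-K_X}(v)$ and $\beta(v)=A(v)-S(v)$. We extend $A$ and $S_L$ by homogeneity to multiples of divisorial valuations, including the trivial valuation.

\begin{proposition}[{\cite{Fu19,Li17,BX19,Zh21}}]
\label{prop-criterion}
The variety $X$ is K-stable if and only if $\beta(v)>0$ for all divisorial valuations $v$. If a reductive group $G$ acts on $X$ and $\beta(v)>0$ for all $G$-invariant divisorial valuations $v$, then $X$ is K-polystable.
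\end{proposition}

\subsection{Expansions at the generic point}
Put $K=\CC(X)$. Fix a dominant rational map $X\dashrightarrow\PP^a$ with $a<n$, and let $v_B$ be the restriction of $v$ to $K_B=\CC(\PP^a)$. Either $v_B$ is trivial, or it is a positive multiple of a divisorial valuation. In both cases we can choose a transcendence basis $z_1,\ldots,z_n$ of $K$ with the following properties: $z_1,\ldots,z_a$ lie in $K_B$, exactly one $z_i$ has non-zero value, and the others have algebraically independent residues.

The forms $d\log z_i$ are a basis of $\Omega^1(\log E)$ at the generic point of $E$. So the commuting derivations $\partial_i=z_i\,\partial/\partial z_i$ satisfy
\begin{equation}
\label{eq-log}
v(\partial_ig)\geq v(g)\ \ \text{for}\ g\in K,\qquad A(v)=v\big(\omega(\partial_1,\ldots,\partial_n)\big),
\end{equation}
where $\omega$ generates $\omega_X$ at the generic point of the center of $v$. In particular,
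\begin{equation}
\label{eq-dlog}
\text{if }\ \omega=h\cdot d\log g_1\wedge\dots\wedge d\log g_n,\ \text{ then }\ A(v)\geq v(h).
\end{equation}

Consider the ring homomorphism
\[
T\colon K\to K[[u_1,\ldots,u_n]],\qquad T(g)=\sum_\alpha\frac{\partial^\alpha g}{\alpha!}u^\alpha .
\]
Put $u'=(u_1,\ldots,u_a)$ and $u''=(u_{a+1},\ldots,u_n)$. If $g\in K_B$, then $T(g)$ depends only on $u'$. The \emph{leading form} $\lf(F)$ of a series $F$ is obtained by taking the terms of lowest degree in $u'$, and among them the terms of lowest degree in $u''$. For $\phi\in K[u]$, let $v(\phi)$ be the smallest value of a coefficient.

Let $V\subset H^0(X,L)$ be a complex subspace. Trivialize $L$ at the generic point of the center of $v$, and extend $T|_V$ to $V\otimes_\CC K$ by $K$-linearity.

\begin{proposition}
\label{prop-wronskian}
Let $\sigma_1,\ldots,\sigma_M$ be a basis of $V\otimes_\CC K$, and let $\mathfrak d\in K^*$ be its determinant with respect to a basis of $V$. Suppose that $\lf(T\sigma_i)=\phi_iu^{\alpha_i}$ with $\phi_i\neq0$. Suppose also that leading forms of equal bidegree have equal $\phi_i$ and distinct $\alpha_i$. Then every basis $s_1,\ldots,s_M$ of $V$ satisfies
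\[
\sum v(s_i)\leq\sum v(\phi_i)-v(\mathfrak d).
\]
\end{proposition}
\begin{proof}
Suppose that $k$ leading forms have a given bidegree, with common factor $\phi$. If we rescale $\phi$ to have value $0$, they stay linearly independent over the residue field. So their coefficient matrix has a $k\times k$ minor of value $kv(\phi)$. Choose such a set of columns for each bidegree. The corresponding $M\times M$ submatrix of the coefficient matrix of the series $T\sigma_i$ is block triangular, so its determinant has value $\sum v(\phi_i)$. Up to a non-zero complex factor, this determinant equals $\mathfrak d$ times the same minor for the series $Ts_i$. The latter minor has value at least $\sum v(s_i)$ by \eqref{eq-log}.
\end{proof}

\subsection{Quadric fibrations}
\label{sec-quadric}
Assume now that $X\to\PP^a$ is a morphism, and that over the chart $y_0\neq 0$ the variety $X$ is a hypersurface $\{f(y,x)=0\}\subset\mathbb A^a\times\PP^b$, where $f$ is quadratic in $x$ and $b\geq 2$. Assume that $y_0$ and $x_0$ do not vanish identically on the center of $v$. Write the generic point of $X$ as $(\bar y,\bar x)\in X(K)$ with $\bar y_0=\bar x_0=1$. For a polynomial $\sigma\in K[y,x]$, the $K$-linear extension of $T$ is $T\sigma=\sigma(T\bar y,T\bar x)$. It is multiplicative, and $Tf=0$.

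The form $q(x)=f(\bar y,x)$ is non-degenerate. We choose linear forms $\eta_1,\ldots,\eta_a$ in $y$ and $\xi_1,\ldots,\xi_{b-1},\zeta$ in $x$, with coefficients in $K$, such that
\[
y=y_0\bar y+\sum_{i=1}^a\eta_i\,\partial_i\bar y,\qquad
\xi_i(\bar x)=0,\qquad \xi_i(\partial_{a+j}\bar x)=\delta_{ij},\qquad
\zeta=\sum_j\frac{\partial q}{\partial x_j}(\bar x)\,x_j.
\]
The vectors $\bar x$ and $\partial_{a+j}\bar x$ are a basis of $\ker\zeta$. So $(y_0,\eta)$ and $(x_0,\xi,\zeta)$ are new systems of coordinates. Let $-A_B$ and $-A_F$ be the values of their determinants with respect to $y$ and $x$. In the new coordinates
\[
q=x_0\zeta-\Phi(\xi)+\zeta\cdot(\text{a linear form in }\xi,\zeta),
\]
where $\Phi$ is a non-degenerate quadratic form. Since $Tq$ vanishes for $u'=0$, the leading forms of $T\eta_i$, $T\xi_i$ and $T\zeta$ are $u_i$, $u_{a+i}$ and $\Phi(u'')$.

\begin{proposition}
\label{prop-local}
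We have $A_B=A(v_B)$ and $A(v)=A_B+A_F$. Moreover,
\[
(b-1)\,v(\Phi)\leq A_B+2A_F.
\]
\end{proposition}
\begin{proof}
The first equality is \eqref{eq-log} on $\PP^a$. For the second one, take $\omega=dy\wedge dx/df$ in the chart $y_0=x_0=1$. At the point $(\bar y,\bar x)$ we have $df=d\zeta$ modulo the forms $d\eta_i$. So there $\omega=h\,d\eta\wedge d\xi$ with $v(h)=A_B+A_F$, and $d\eta\wedge d\xi$ takes the value $1$ on $\partial_1,\ldots,\partial_n$. Finally,
\[
(b-1)v(\Phi)\leq v(\det\Phi)=v(\det q)+2A_F,
\]
where $\det q$ is computed in the coordinates $x$. By Proposition \ref{prop-disc}, we have $v(\det q)=v_B(\Delta)\leq A_B$.
\end{proof}

Let $\mathcal M_d$ be the set of monomials of degree $d$ in $x_0,\xi,\zeta$ that are not divisible by $x_0\zeta$. It is a basis of $K[x]_d$ modulo $q$. Its elements are
\begin{itemize}
\item $x_0^{d-|\gamma|}\xi^\gamma$, with leading form $(u'')^\gamma$ of degree at most $d$;
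\item $\zeta^l\xi^\gamma$ for $l\geq 1$, with leading form $\Phi^l\cdot(u'')^\gamma$ of degree $d+l$.
\end{itemize}
So the degree of the leading form determines the exponent $l$ of $\zeta$. The set $\mathcal M_d$ has $2d^{b-1}/(b-1)!+O(d^{b-2})$ elements, and the sum of the exponents $l$ is $\binom{d+b-1}{b}$. Hence
\begin{equation}
\label{eq-mean}
\text{the mean value of $l$ on $\mathcal M_d$ is }\ \frac d{2b}+O(1).
\end{equation}

\section{Computations}

In this section $X$ is smooth, $v$ is a divisorial valuation, and $r\geq 2$.

\subsection{$X$ is a divisor of type $(1,2)$ in $\PP^a\times\PP^b$, and $a<b\leq 2a$}
\label{sec-12}
We use the notation of \ref{sec-quadric} with $f=\sum y_jq_j(x)$. Then
\[
f=y_0q+\sum_{i=1}^a\eta_iq_i',\qquad q_i'=\sum_{j=1}^a(\partial_i\bar y_j)\,q_j.
\]
Hence $\lf(Tq)=\theta$, where $\theta=-\sum q_i'(\bar x)u_i$. This form is non-zero because $\bar x\notin Z$. Put $t=v(\theta)$.

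The divisor $-K_X$ has type $(a,b-1)$. Put $m_1=am$ and $m_2=(b-1)m$. Let $P$ and $P'$ be the spaces of polynomials of bidegree $(m_1,m_2)$ and $(m_1-1,m_2-2)$. Then $V=H^0(X,-mK_X)=P/fP'$. Put $M=\dim V$.

The products $y_0^k\eta^\alpha q^j\mu$ with $\mu\in\bigcup\mathcal M_d$ form a basis of $K[y,x]$. It differs from the monomial basis in the new coordinates by a unitriangular matrix. Multiplication by $f$ takes such a product to $y_0^{k+1}\eta^\alpha q^{j+1}\mu$ plus terms of degree $k$ in $y_0$. Therefore $V\otimes K$ has the basis
\begin{align*}
&y_0^{m_1-|\alpha|}\eta^\alpha\mu, && |\alpha|\leq m_1,\quad \mu\in\mathcal M_{m_2},\\
&\eta^\alpha q^j\mu, && |\alpha|=m_1,\quad j\geq 1,\quad \mu\in\mathcal M_{m_2-2j}.
\end{align*}
By the same triangularity, its determinant $\mathfrak d$ is, up to a complex constant, the ratio of the determinants of the coordinate change on $P$ and on $P'$. So
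\[
-v(\mathfrak d)=\frac{m_1M+\dim P'}{a+1}A_B+\frac{m_2M+2\dim P'}{b+1}A_F.
\]
The leading forms of this basis are $\theta^j\Phi^l$ times monomials, with $j=0$ in the first row. The degree in $u'$ determines $j$, and then the degree in $u''$ determines $l$. So Proposition \ref{prop-wronskian} applies.

Let $m\to\infty$, and put $p=\frac{b-1}{3b-1}$. Since $M\sim(\frac a{m_1}+\frac{2b}{m_2})\dim P$, we have $\dim P'\sim pmM$. The second row has asymptotically $\frac{a}{m_1}\dim P\sim pM$ elements, and the mean value of $j$ on it is $\frac{m_2}{2(b+1)}+O(1)$. Together with \eqref{eq-mean}, this gives
\[
\frac{\sum j}{mM}\to J=\frac{p(b-1)}{2(b+1)},\qquad
\frac{\sum l}{mM}\to\frac{b-1-2J}{2b}=\frac{p(3b+1)}{2(b+1)}.
\]
We obtain
\[
S(v)\leq\frac{a+p}{a+1}A_B+\frac{b-1+2p}{b+1}A_F+\frac{p(b-1)}{2(b+1)}\,t+\frac{p(3b+1)}{2(b+1)}\,v(\Phi).
\]
Put $\rho=\frac{b+1}{a+1}$. By Proposition \ref{prop-local},
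\begin{equation}
\label{eq-beta}
\begin{aligned}
2(b+1)(3b-1)\beta(v)&\geq 4b\rho A_B+8bA_F-(b-1)^2t-(3b+1)(b-1)v(\Phi)\\
&\geq(4b\rho-3b-1)A_B+2(b-1)A_F-(b-1)^2t.
\end{aligned}
\end{equation}
It remains to bound $t$.

Assume that $v_B$ is trivial. Then $A_B=0$ and $t=\min_j v(q_j(\bar x))$. The forms $q_j$ cut out on $X$ the smooth subscheme $\PP^a\times Z$ of codimension $a$. So $at\leq A(v)=A_F$. Since $b-1<2a$, the inequality \eqref{eq-beta} gives $\beta(v)>0$.

Assume that $v_B$ is non-trivial. Then it is a multiple of $\ord_F$ for a divisor $F$ on a smooth variety $B$ that maps birationally to $\PP^a$. Let $R$ be the local ring of $F$. By the theorem on elementary divisors, there are a basis $q^{(1)},\ldots,q^{(a)}$ of $Rq_1\oplus\dots\oplus Rq_a$ and elements $g_i\in R$ such that the forms $g_iq^{(i)}$ span the same $R$-module as the forms $q_i'$. Then
\begin{equation}
\label{eq-smith}
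\sum v(g_i)=A_B,\qquad t\leq v(g_i)+v(q^{(i)}(\bar x))\quad\text{for all }i.
\end{equation}
Shrink $B$ around the generic point of $F$ so that $F$ is smooth and $q,q^{(1)},\ldots,q^{(a)}$ is a basis of our linear system at each point of $B$. These forms define divisors $X_B,\mathcal Q_1,\ldots,\mathcal Q_a$ on $B\times\PP^b$. Put $c=\frac{b-1}{2a}$. By Proposition \ref{prop-gauss} and inversion of adjunction, the pair
\[
\Big(B\times\PP^b,\ F\times\PP^b+X_B+c\sum\mathcal Q_i\Big)
\]
is lc. The same proposition shows that the fibers of $X_B\to B$ are reduced. As the general fiber is smooth, the hypersurface $X_B$ is normal. By adjunction, the pair $(X_B,\,F_{X_B}+c\sum\mathcal Q_i|_{X_B})$ is lc, where $F_{X_B}$ is the pullback of $F$.

The variety $X_B=X\times_{\PP^a}B$ is birational to $X$, and $v$ has a center on it. Since the relative canonical class commutes with base change, the log discrepancy of $v$ with respect to $(X_B,F_{X_B})$ is $A(v)-A_B=A_F$. Thus $c\sum v(q^{(i)}(\bar x))\leq A_F$, and \eqref{eq-smith} yields
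\[
t\leq\frac{A_B}a+\frac{2A_F}{b-1}.
\]
When we substitute this in \eqref{eq-beta}, the terms with $A_F$ cancel:
\[
2(b+1)(3b-1)\beta(v)\geq\Big((3b+1)(\rho-1)+(b-1)\Big(\rho-\frac{b-1}a\Big)\Big)A_B.
\]
We have $\rho>1$ since $a<b$, and $\rho>\frac{b-1}a$ since $b\leq 2a$. As $A_B>0$, we get $\beta(v)>0$.

\subsection{$X$ is a double cover of $\PP^r\times\PP^r$ branched in a divisor of type $(2,2)$}
\label{sec-cover}
Write $X$ as $x_{r+1}^2=g(y;x_0,\ldots,x_r)$, where $x_{r+1}$ has type $(1,1)$. After renumbering the coordinates on the two factors, we are in the setting of \ref{sec-quadric} with $a=r$ and $b=r+1$.

Let $L$ have type $(k_1,k_2)$ with $k_i>0$, and put $m_i=mk_i$. Let $W$ be the space of forms of degree $m_2$ in $x_0,\ldots,x_{r+1}$ that have degree at most $1$ in $x_{r+1}$. In the chart $y_0=1$, the space $V=\CC[y]_{m_1-1}\otimes W$ is a subspace of $H^0(X,mL)$. Its codimension is $O(M/m)$, where $M=\dim V$. Since $v(s)=O(m)$ for all non-zero sections $s$, we may use $V$ to compute the limit \eqref{eq-S}.

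For $\mu\in\mathcal M_{m_2}$, let $\tilde\mu\in W\otimes K$ be its remainder modulo $q$. It has the same leading form as $\mu$, because $Tq$ vanishes for $u'=0$. So the basis $y_0^{m_1-1-|\alpha|}\eta^\alpha\tilde\mu$ of $V\otimes K$ satisfies the assumptions of Proposition \ref{prop-wronskian}.

The form $q$ has the leading term $x_{r+1}^2$ in the old coordinates and $x_0\zeta$ in the new ones. As in \ref{sec-12}, the determinant of the basis $\{\tilde\mu\}$ of $W\otimes K$ is therefore the ratio of the determinants of the coordinate change on $K[x]_{m_2}$ and on $K[x]_{m_2-2}$. Its value is
\[
-\frac{m_2\dim W+2\dim K[x]_{m_2-2}}{r+2}A_F=-\Big(\frac{m_2}{r+1}+O(1)\Big)A_F\dim W.
\]
Using \eqref{eq-mean} and Proposition \ref{prop-local}, we get
\begin{equation}
\label{eq-cover}
S_L(v)\leq\frac{k_1A_B}{r+1}+k_2\frac{2A_F+v(\Phi)}{2(r+1)}\leq\frac{k_1A_B}{r+1}+\frac{k_2}r\Big(A_F+\frac{A_B}{2(r+1)}\Big).
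\end{equation}
The divisor $-K_X$ has type $(r,r)$, so $\beta(v)\geq\frac{A_B}{2(r+1)}$. The same argument applies to the other projection. Thus $\beta(v)>0$ unless $v$ is trivial on the function fields of both factors.

Assume that $v$ is trivial on both. For small real $s$, let $\psi(s)=S_L(v)$ where $L$ has type $(r+s,r-s)$. The volume is locally Lipschitz, and it is differentiable on the big cone \cite{BFJ09}. So $\psi$ is differentiable by \eqref{eq-S} and dominated convergence. Applying \eqref{eq-cover} to both projections, we get
\[
\psi(s)\leq(1-|s|/r)A(v).
\]
A differentiable function with this property satisfies $\psi(0)<A(v)$. Hence, $\beta(v)>0$.

\subsection{$X$ is an intersection of two divisors of type $(1,1)$ in $\PP^{r+1}\times\PP^{r+1}$}
\label{sec-pencil}
The variety $X$ is defined by a pencil of bilinear forms. Let $x$ and $y$ be non-zero vectors in the left and right kernels of a degenerate member. By smoothness, no other member vanishes on $(x,y)$. So each degenerate member has corank $1$ and is a simple root of the determinant. Hence $X$ is given by
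\[
\sum_{i=0}^{r+1}x_iy_i=\sum_{i=0}^{r+1}\lambda_ix_iy_i=0
\]
with distinct $\lambda_i$. Let $G$ be the group generated by the torus $(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$ and the involution $x\leftrightarrow y$. Assume that $v$ is $G$-invariant. Then $v(x_i)=v(y_i)$ for all $i$, and we may assume that $v(x_0)=0$.

The products $w_i=x_iy_i$ define a dominant rational map from $X$ to the linear space $\Pi=\{\sum w_i=\sum\lambda_iw_i=0\}\simeq\PP^{r-1}$. Let $v_B$ be the restriction of $v$ to $\CC(\Pi)$. The hyperplanes $\Pi_i=\{w_i=0\}$ have simple normal crossings, and $v_B(\Pi_i)=2v(x_i)$. In the chart $x_0=y_0=1$, the generator of $\omega_X$ is the product of $\bigwedge_{i\geq 1} d\log x_i$ and a generator of $\omega_\Pi$. By \eqref{eq-log} on $\Pi$ and \eqref{eq-dlog}, we have $A(v)\geq A(v_B)$.

The weight spaces of the torus in $H^0(X,-mK_X)$ are
\[
x^\alpha y^{\alpha'}\cdot H^0(\Pi,\OO(k)),\qquad \alpha_i\alpha'_i=0\ \text{ for all } i,\qquad |\alpha|=|\alpha'|=rm-k,
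\]
and the filtration given by $v$ respects this decomposition. Take mean values over the weight spaces, weighted by their dimensions. Passing to a subsequence, let $\gamma$ and $\varepsilon$ be the limits of the means of $\frac{\alpha_i+\alpha_i'}{2m}$ and $\frac km$. By symmetry $\gamma$ does not depend on $i$, and $(r+2)\gamma+\varepsilon=r$. Also $\gamma>0$, because the spaces with $|\alpha|\leq\delta m$ have total dimension $O(\delta^{r+1}m^{2r})$.

The pair $(\Pi,\sum\Pi_i)$ is lc and $\Pi$ is K-semistable. Therefore
\[
S(v)=\gamma\sum v_B(\Pi_i)+\varepsilon S_{\OO(1)}(v_B)\leq\Big(\gamma+\frac\varepsilon r\Big)A(v_B)\leq\Big(1-\frac{2\gamma}r\Big)A(v).
\]
Hence, $\beta(v)>0$.

\subsection{$X$ is a divisor of type $(1,1)$ in $\PP^r\times Q^{r+1}$}
\label{sec-PQ}
Write $X$ as $\sum y_i\ell_i=0$. By smoothness, the linear forms $\ell_i$ define a line that meets $Q^{r+1}$ in two distinct points. So we may choose coordinates $y\in\CC^{r+1}$ on $\PP^r$ and $(x,s_1,s_2)\in\CC^{r+1}\oplus\CC^2$ on $\PP^{r+2}$ in which $X$ is given by
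\[
\langle x,x\rangle+s_1s_2=\langle x,y\rangle=0.
\]
Here $\langle x,x\rangle=2x_0x_r+\varphi(x_1,\ldots,x_{r-1})$, and $\varphi$ is the sum of squares. Put $\Delta=\langle y,y\rangle$ and $G=\mathrm O(r+1)\times\mathrm O(2)$. By Witt's theorem, $G$ acts transitively on $\{\Delta s_1s_2\neq 0\}$.

We have $\mathrm{Pic}(X)=\mathbb Z^2$, and both projections are of fiber type. So effective divisors have type $(k_1,k_2)$ with $k_i\geq 0$. The volume of this class is proportional to $rk_1^{r-1}k_2^{r+1}+(r+1)k_1^rk_2^r$, and $-K_X$ has type $(r,r)$. Let $\kappa$ and $\nu$ be the $S$-invariants of the prime divisors $\{\Delta=0\}$ and $\{s_i=0\}$. Then
\begin{equation}
\label{eq-kappa}
\kappa=\frac r{2r+1}<\frac12,\qquad \frac12<\nu=\frac{2r(r+1)}{(r+2)(2r+1)}<1.
\end{equation}

The chart $U=\{x_0=y_0=1\}$ of $X$ is an affine space with coordinates $s_1$, $s_2$, $y_i$ and $e_i=x_i-y_i$, where $1\leq i\leq r-1$. On $U$ we have $\Delta=\varphi(e)+s_1s_2$. Let $\mathcal P$ be the span of $\varphi(e)$ and $s_1s_2$.

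Assume that $v$ is $G$-invariant. Then all the $y_i$ have equal values, and so do all the $x_i$. The locus $\{x=0\}$ consists of two disjoint components that are exchanged by $G$, so it does not contain the center of $v$. Thus $v(x_0)=v(y_0)=0$, and the center meets $U$. By $\mathrm O(r-1)$-invariance, all non-zero linear forms in $e$ have the same value $t$. Put
\[
D=v(\Delta),\qquad \mu=2v(s_1)=2v(s_2),\qquad \Sigma=\max\,\big(v(P_1)+v(P_2)\big),
\]
where the maximum is taken over bases $P_1,P_2$ of $\mathcal P$. The center misses the open orbit, so $D+\mu>0$. Any two of $\Delta$, $s_1s_2$, $\varphi(e)$ form a basis of $\mathcal P$, so
\begin{equation}
\label{eq-sigma}
\Sigma\geq D+\mu,\qquad\Sigma\geq 2t+\mu,\qquad\Sigma\geq 2t+D.
\end{equation}
Up to a constant, the volume form of $U$ is
\[
e_1^{-1}\,dP_1\wedge dP_2\wedge d\log s_1\wedge de_2\wedge\dots\wedge de_{r-1}\wedge dy_1\wedge\dots\wedge dy_{r-1}.
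\]
By \eqref{eq-dlog}, this gives
\begin{equation}
\label{eq-A}
A(v)\geq(r-3)t+\Sigma.
\end{equation}

Now we estimate $S(v)$. Decompose $H^0(X,-mK_X)=\bigoplus V_\lambda\otimes N_\lambda$ under the connected group $G^0$. Here $V_\lambda$ is irreducible, and $N_\lambda$ is the space of highest weight vectors for a Borel subgroup that preserves the lines $\CC x_0$ and $\CC y_0$. The filtration given by a $G^0$-invariant valuation is induced by its filtrations on the spaces $N_\lambda$.

The Borel subgroup contains the translations of $(y_1,\ldots,y_{r-1})$ that fix $e$ and $s$, the homotheties of $U$, the torus $\mathrm{SO}(2)$, and a Borel subgroup of $\mathrm{SO}(r-1)$. So on $U$ we have $N_\lambda\subset e_*^cs_i^j\Sym^d\mathcal P$, for a linear form $e_*$ in $e$ and integers $c,i,j,d$ that depend on $\lambda$. Factor a general element of $N_\lambda$ as
\[
e_*^c\,s_1^{j_1}s_2^{j_2}\,\Delta^k\,P_1\cdots P_h,
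\]
where the $P_l\in\mathcal P$ are proportional neither to $\Delta$ nor to $s_1s_2$.

Every element of $\mathcal P$ extends to a section $\alpha\Delta x_0^2+\alpha' s_1s_2y_0^2$ of type $(2,2)$. For the factors $P_l$ we have $\alpha\alpha'\neq 0$, so these sections do not vanish on any component of $X\setminus U$. The same is true for the extensions of $e_*$, $s_i$ and $\Delta$, which have types $(1,1)$, $(0,1)$ and $(2,0)$. So our section is divisible on $X$ by the product of all these extensions. In particular, we may replace the $P_l$ by arbitrary elements of $\mathcal P$. It follows that
\[
N_\lambda=e_*^c\,s_1^{j_1}s_2^{j_2}\,\Delta^k\Sym^h\mathcal P,\qquad c+j_1+j_2+2h\leq rm.
\]

Take the means of $c/m$, $j_i/m$, $k/m$ and $h/2m$ with the weights $\dim V_\lambda\otimes N_\lambda$. Passing to a subsequence, denote their limits by $\bar c$, $\bar\jmath_i$, $\bar k$ and $\eta$. On $\Sym^h\mathcal P$, the mean order of vanishing along $\Delta$ or along $s_i$ is $h/2$, and the mean value of $v$ is $h\Sigma/2$. Hence
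\[
\kappa=\bar k+\eta,\qquad\nu=\bar\jmath_i+\eta,\qquad\bar c\leq r-2\nu-2\eta,
\]
and $S(v)=\bar c\,t+(\nu-\eta)\mu+(\kappa-\eta)D+\eta\Sigma$. By \eqref{eq-A},
\[
\beta(v)\geq(1-\eta)\Sigma-(3-2\nu-2\eta)t-(\nu-\eta)\mu-(\kappa-\eta)D.
\]
Fix a small $\varepsilon>0$, and add the three inequalities \eqref{eq-sigma} with the weights
\[
\nu-\tfrac12,\qquad\tfrac12-\eta+\varepsilon,\qquad 1-\nu-\varepsilon .
\]
These weights sum to $1-\eta$, and they are positive by \eqref{eq-kappa} and because $0\leq\eta\leq\kappa$. The terms with $t$ cancel, and we get
\[
\beta(v)\geq\varepsilon\mu+\big(\tfrac12-\kappa+\eta-\varepsilon\big)D>0.
\]

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{theorem-12}]
In section \ref{sec-12} we showed that $\beta(v)>0$ for every divisorial valuation $v$. So $X$ is K-stable by Proposition \ref{prop-criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
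We go through the list of Proposition \ref{prop-list}. The varieties (1) are K-stable by Theorem \ref{theorem-12} with $a=r$ and $b=r+1$. The varieties (2) are K-stable by section \ref{sec-cover} and Proposition \ref{prop-criterion}.

For the varieties (3) and (4), sections \ref{sec-pencil} and \ref{sec-PQ} give a reductive group $G$ such that $\beta(v)>0$ for all $G$-invariant divisorial valuations. So they are K-polystable by Proposition \ref{prop-criterion}. The varieties (6) are homogeneous, hence K\"ahler--Einstein.

By \cite{De22}, the blow up of $Q^n$ in a smooth linear section $Q^k$ is K-unstable if $2\leq k\leq n-3$, and K\"ahler--Einstein otherwise. Thus the variety (5) is K-polystable, and the varieties (a) are not. Finally, the varieties (b) and (c) are not K-polystable by Proposition \ref{prop-aut} and Matsushima's theorem \cite{Ma57}.
\end{proof}

\end{document}
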